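# Sharpening the Tau Anomaly with Four-Loop QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** I evaluate the four-loop QED contribution to the anomalous magnetic moment $a_\tau$ of the tau lepton. The missing ingredient was the set of diagrams containing both an electron and a muon loop. I obtain it analytically at leading power in the mass ratios, together with all power corrections in $m_\mu/m_\tau$ that are enhanced by $\ln(m_\mu/m_e)$. The remaining power correction is estimated. I find $A_3^{(8)}=159(2)$, a total four-loop coefficient $556(3)$, and $a_\tau^{QED}=117\,325.28(5)\times10^{-8}$, to be compared with the present $117\,324(2)\times10^{-8}$. With published hadronic and electroweak inputs, $a_\tau^{SM}=117\,717.1(1.6)\times10^{-8}$.

## 1 Introduction

The lepton anomalies are among the best predicted quantities of the Standard Model (SM). For the tau, Narison [1] obtained $a_\tau^{SM}=117\,759(7)\times10^{-8}$. Later work [2–4] revised this to $117\,717.1(3.9)\times10^{-8}$. Since the recent evaluation of hadronic light-by-light scattering [5], the largest quoted error comes from QED itself. It is the $2\times10^{-8}$ assigned in 2006 to the uncalculated four-loop term [2], and it is still in use [6].

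With $r_f=m_f/m_\tau$, the QED series reads
$$a_\tau^{QED}=\sum_n C^{(2n)}\Big(\frac\alpha\pi\Big)^n,\qquad C^{(2n)}=A_1^{(2n)}+A_2^{(2n)}(r_e)+A_2^{(2n)}(r_\mu)+A_3^{(2n)}(r_e,r_\mu).\tag{1}$$
At four loops the situation is the following:

- The universal term is $A_1^{(8)}=-1.912\ldots$ [7].
- The function $A_2^{(8)}(r)$ was expanded in $r$ for the muon [8,9], and it can be used at the tau mass ratios.
- The term $A_3^{(8)}$ cannot be obtained from the muon result, because both loop leptons are now lighter than the external one. The review [6] notes that it needs a dedicated calculation. Chains of one-loop bubbles have been treated by Mellin–Barnes methods [11], but the dominant light-by-light diagrams have not, to my knowledge.

I calculate $A_3^{(8)}$ below. The reduction to lower orders follows the renormalization-group idea of [12]. The static picture of the light-by-light logarithm is due to Yelkhovsky and Milstein [13], and a related amplitude enters the bound-electron $g$ factor [14]. The main new element is a closed form, Eq. (19), for the distribution of photon virtualities in the static light-by-light diagram.

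## 2 Inputs and Strategy

- I use $m_\tau=1776.93(9)$ MeV and $\alpha^{-1}=137.035\,999\,18$. Then $\ln r_e=-8.15403$, $\ln r_\mu=-2.82243$ and
$$\lambda\equiv\ln(m_\mu/m_e)=5.33160 .$$
- I abbreviate $A_2^{(2n)}(r_f)$ as $A_f^{(2n)}$. The known lower orders [2], moved to this tau mass, are
$$A_1^{(4)}=-0.328479,\quad A^{(4)}_e=2.024273,\quad A^{(4)}_\mu=0.361644,$$
$$A^{(6)}_e=46.392,\quad A^{(6)}_\mu=7.010,\quad A_3^{(6)}=3.348,\quad C^{(6)}=57.931 .$$
- Diagram classes are named as in [8,9].
- An insertion $F(k)$ in the photon line of the one-loop vertex contributes
$$\mathcal K[F]=\int_0^1dv\,(1-v)\,F(k),\qquad k^2=\frac{m_\tau^2v^2}{1-v}.$$
- The one- and two-loop on-shell vacuum polarizations are written as
$$\Pi_f=\tfrac13\ln\frac{k^2}{m_f^2}-\tfrac59+R(k/m_f),\qquad \Pi_f^{(2)}=\tfrac14\ln\frac{k^2}{m_f^2}+\zeta_3-\tfrac5{24}+R^{(2)}(k/m_f).$$
The remainders fall as $m_f^2/k^2$, up to logarithms. Writing $\Delta X=X_e-X_\mu$, one has
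$$\Delta\Pi=\tfrac23\lambda+\delta,\qquad \Delta\Pi^{(2)}=\tfrac12\lambda+\delta^{(2)},\tag{2}$$
where $\delta$ and $\delta^{(2)}$ matter only for $k\lesssim m_\mu$.

The strategy is to express the mixed diagrams through one-flavour diagrams and flavour differences. By (2), the differences reduce to lower orders and to integrals at the scale $m_\mu$. No new four-loop integral at the scale $m_\tau$ is then needed.

## 3 Diagrams with an electron and a muon loop

### 3.1 Reduction to flavour differences

Let $Q_2(r)$ and $Q_3(r)$ be the parts of $A_2^{(8)}$ with two and three light loops:
$$Q_2=\text{I(a1)}+\text{I(bc0)}+\text{II(bc0)}+\text{IV(a0)},\qquad Q_3=\text{I(a0)}.$$
A diagram with two light loops is bilinear in them. Its mixed-flavour part therefore equals its $ee$ part plus its $\mu\mu$ part, minus the diagram with each loop replaced by the difference $e-\mu$. For three loops,
$$3\Pi_e\Pi_\mu(\Pi_e+\Pi_\mu)=3\Pi_e^3+3\Pi_\mu^3-3(\Delta\Pi)^2(\Pi_e+\Pi_\mu).$$
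Hence, exactly,
$$A_3^{(8)}=\sum_{f=e,\mu}\big[Q_2(r_f)+3Q_3(r_f)\big]-\mathcal D,\tag{3}$$
where $\mathcal D$ collects the difference terms.

Split the three-loop coefficient as $A_2^{(6)}=P_1+P_2+P_L+V$. The first three terms contain one light loop, which is a one-loop bubble, a two-loop bubble or a light-by-light loop, respectively. The last is $V=\mathcal K[\Pi^2]$.

A constant insertion merely rescales $\alpha$, so it multiplies an $n$-loop diagram by $n$. Inserting (2) gives Table 1.

**Table 1.** Exact contributions to $\mathcal D$.

| Class | Contribution |
|---|---|
| I(a1), II(bc0) | $2\lambda\Delta P_1-\frac43\lambda^2A_1^{(4)}+{}$ the same diagrams with two insertions $\delta$ |
| I(b) | $\frac43\lambda\Delta P_2+\lambda\Delta A^{(4)}-\frac13\lambda^2+2\mathcal K[\delta\,\delta^{(2)}]$ |
| I(c) | $\frac23\lambda\Delta P_2+\mathcal K[\Xi]$ |
| IV(a0) | $2\lambda\Delta P_L+J$ |
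| I(a0) | $4\lambda\Delta V-\frac43\lambda^2(A_e^{(4)}+A_\mu^{(4)})+2\lambda\mathcal K[\delta^2]+3\mathcal K[\delta^2(2\Pi_\mu+\delta)]$ |

Here $\Xi(k)$ is $\Delta\Pi^{(2)}$ with $\delta$ inserted in its internal photon. The light-by-light remainder is
$$J=\int_0^\infty\frac{dk}k\,\big[W_e(k)-W_\mu(k)\big]\,\delta(k).\tag{4}$$
The function $W_f$ is the distribution of the photon virtuality in $P_L(r_f)$, summed over the three photons, so that $\int W_f\,dk/k=3P_L$.

Squaring (2) gives
$$\mathcal K[\delta^2]=V_e+V_\mu-A_3^{(6)}-\tfrac43\lambda\Delta A^{(4)}+\tfrac29\lambda^2 .$$
Summing Table 1, I obtain
$$\begin{aligned}\mathcal D={}&2\lambda\big[\Delta A^{(6)}-A_3^{(6)}+2V_e\big]+\lambda\Delta A^{(4)}-\tfrac43\lambda^2\big[A_1^{(4)}+3A_e^{(4)}-A_\mu^{(4)}\big]\\&-\tfrac13\lambda^2+\tfrac49\lambda^3+\tfrac12\Xi_\infty+J_0+\varepsilon .\end{aligned}\tag{5}$$
In this formula $\Xi_\infty$ is the large-$k$ limit of $\Xi$, and $J_0$ is the leading-power part of $J$. Up to $O(r_e)$,
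$$V_e=\tfrac29\ln^2r_e+\tfrac{25}{27}\ln r_e+\tfrac{317}{324}+\tfrac{\pi^2}{27}=8.569 .$$

The remainder $\varepsilon$ contains the other terms quadratic in $\delta$ and $\delta^{(2)}$, together with $\mathcal K[\Xi-\Xi_\infty]$ and $J-J_0$. Each is an integral dominated by $k\sim m_\mu$, with a weight suppressed by one power of $k/m_\tau$ or $m_\mu/m_\tau$. Each also has a finite limit as $m_e\to0$. Thus $\varepsilon=O(r_\mu)$, up to logarithms of $r_\mu$, and it is not enhanced by $\lambda$.

### 3.2 The double bubble

Steinhauser [15], Eqs. (8)–(10), gives the asymptotic three-loop polarizations $\Pi_l$, $\Pi_F$ and $\Pi_h$ for an inner loop lighter than, equal to or heavier than the outer one. His normalization is $-4$ times mine. Their double difference is
$$-\tfrac14\big[\Pi_F(e)+\Pi_F(\mu)-\Pi_l-\Pi_h\big]=\Xi_\infty+\tfrac13\lambda^2,$$
which yields
$$\Xi_\infty=-\frac{\lambda^2}6-\frac{7\lambda}9-\frac{823}{432}+\frac{5\pi^2}{18}+\frac{7\zeta_3}{32}.\tag{6}$$

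### 3.3 The light-by-light term

For $k,m_f\ll m_\tau$, the distribution $W_f(k)$ becomes a function $w(k/m_f)$. Introduce the Mellin transforms
$$\mathcal M(t)=\int_0^\infty\frac{dk}{k}\,w(k)\,k^{-t},\qquad \tilde R(t)=\int_0^\infty\frac{dk}{k}R(k)\,k^{t}=\frac{2\pi\,B(2-\frac t2,2-\frac t2)}{t\,\sin(\pi t/2)} .$$
The second follows from $\Pi=2\int_0^1dv\,v(1-v)\ln[1+v(1-v)k^2]$. Parseval's formula turns (4) into
$$J\simeq\int\frac{dt}{2\pi i}\,\mathcal M\tilde R\,\big(2-e^{\lambda t}-e^{-\lambda t}\big),\qquad 0<{\rm Re}\,t<2 .$$
Close the contour to the left for $e^{\lambda t}$ and to the right for $e^{-\lambda t}$. At leading power,
$$J_0=2\int\frac{dt}{2\pi i}\,\mathcal M\tilde R-\mathop{\rm Res}_{t=0}\big[\mathcal M\tilde R\,e^{\lambda t}\big].\tag{7}$$
It remains to find $\mathcal M$.

## 4 The static light-by-light distribution

### 4.1 The integrand

For soft photons, the sum over the six orderings along the tau line sets the photon energies to zero. At order $1/m_\tau$ the spin enters through one Pauli vertex. The tau is then a static source of a Coulomb field and a dipole field. The anomaly is the relative change that the loop induces in its moment $\boldsymbol\mu$ [13].

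With the charge absorbed in the Euclidean fields, the loop energy is
$$E=\frac12\int\frac{dT}T\int\frac{d\omega}{2\pi}\,{\rm Tr}\,e^{-T\mathcal P},\qquad \mathcal P=(\mathbf p-\mathbf A)^2+m^2+(\omega+A_0)^2-\boldsymbol\sigma\cdot\mathbf B_{\rm tot}+\gamma_5\,\boldsymbol\sigma\cdot\nabla A_0 .$$
I need the term quadratic in $A_0$, linear in the dipole field and linear in the uniform external field $\mathbf B$.

Let vertices 1 and 2 be the Coulomb ones and vertex 3 the magnetic one. Let $a,b,c$, with $a+b+c=1$, be the proper-time fractions of the arcs opposite to them. In units $T=1$, put
$$x,y,z=\mathbf q_1^2,\mathbf q_2^2,\mathbf q_3^2,\qquad p=\mathbf q_1\cdot\mathbf q_2=\tfrac12(z-x-y),$$
$$\nu=4(\mathbf q_1\times\mathbf q_2)^2=2(xy+yz+zx)-x^2-y^2-z^2,$$
$$\langle F\rangle=\int_{\rm simplex}\!da\,db\int d^3q_1\,d^3q_2\;F\,e^{-\Phi},\qquad\Phi=bc\,x+ca\,y+ab\,z .$$
The symbol $\hat\delta_c$ means that the simplex integral is replaced by the integral over its edge $c=0$, and likewise for $\hat\delta_a$ and $\hat\delta_b$.

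Wick contraction with the worldline Green function $|u-u'|-(u-u')^2$ [16] gives $e^{-\Phi}$ and the following factors:

- After the $\omega$ integration, the Coulomb pair gives the scalar factor $2-\hat\delta_c$, or the ordered spin factor $-(\boldsymbol\sigma\cdot\mathbf q_2)(\boldsymbol\sigma\cdot\mathbf q_1)$.
- The orbital coupling to $\mathbf B$ gives $-2i\,abc\,\mathbf B\cdot(\mathbf q_1\times\mathbf q_2)$.
- The orbital coupling to the dipole potential $\mathbf A=i\mathbf q_3\times\boldsymbol\mu/z$ gives $-2c\,\mathbf A\cdot\mathbf q_1$.
- The contraction of these two orbital couplings gives $-2i\,\mathbf B\cdot\big(\mathbf A\times[b(1-b)\mathbf q_1+a(1-a)\mathbf q_2]\big)$.
- The spin couplings insert $\boldsymbol\sigma\cdot(i\mathbf q_3\times\mathbf A)$ at vertex 3, and $\boldsymbol\sigma\cdot\mathbf B$ anywhere on the loop.

Averaging over directions replaces $\mu_iB_j$ by $\delta_{ij}\,\boldsymbol\mu\cdot\mathbf B/3$. In units of $\boldsymbol\mu\cdot\mathbf B/3$, the purely orbital term is
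$$O=-4ab-2c(1-c)+\frac{2c(a-b)(x-y)+abc^2\nu}{z}.$$
The scalar Coulomb pair multiplies $2+O$. The spin pair gives four terms:

- $-pO$, with both magnetic couplings orbital;
- $abc\,\nu/2$, with the dipole coupled to spin;
- $c(2c-1)\nu/2z$, with $\mathbf B$ coupled to spin;
- $c\nu/2z-2(1-2c)p$, with both coupled to spin.

The total is
$$N=(2-\hat\delta_c)(2+O)-pO+\tfrac12abc\,\nu+\frac{c^2\nu}z-2(1-2c)\,p .\tag{8}$$

Restoring the factors $2(4\pi T)^{-2}$, $(4\pi\alpha)^3/3$ and $(2\pi)^{-6}$, the coefficient of $(\alpha/\pi)^3$ is
$$\frac1{24\pi^2}\int\frac{dT}T\,e^{-m^2T}\Big\langle\frac N{xy}\Big\rangle .$$
Now weight each photon in turn by $(m^2/q_i^2)^s$, with $t=2s$, and relabel so that the weighted photon is always the third. This gives
$$\mathcal M=\frac{\Gamma(s)}{24\pi^2}\Big\langle \frac{z^{-s}}{xyz}\sum_{\rm cyc}zN\Big\rangle ,\tag{9}$$
where the cyclic sum permutes $(a,b,c)$ and $(x,y,z)$ together. Explicitly,
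$$\begin{aligned}\sum_{\rm cyc}zN={}&\sum_{\rm cyc}\Big\{\big[4-16ab-\hat\delta_c(2-4ab)\big]z-(1-4c+2c^2)z^2+(2c^2-4ab)xy\Big\}\\&+\nu\Big[2abc+\sum_{\rm cyc}a^2+\sum_{\rm cyc}a(1-a)\,bc\,x\Big].\end{aligned}\tag{10}$$

### 4.2 Integration by parts

Individual terms below are defined by analytic continuation in $s$ and in the power of $c$. Their power divergences at $c\to0$ cancel in the sum.

Let $f=a^ib^jc^k$, and let $H(x,y,z)$ be homogeneous of degree $h$. Integrating by parts with the operators $a\partial_a$, $b\partial_b$, $c\partial_c$ gives
$$2\langle f\,bc\,x\,H\rangle=\big\langle[\,j+k-i+1-n(1-2a)\,]fH\big\rangle,\qquad n=i+j+k-3-2h,\tag{11}$$
and its cyclic images. Shifting vertex 2 or vertex 3 along the loop gives, for any polynomial $f(a,b,c)$ and inside $\langle\cdots H\rangle$,
$$\begin{aligned}f\,[bx+(a-c)y-bz]&\simeq(\partial_c-\partial_a-\hat\delta_a+\hat\delta_c)f,\\ f\,[cy-cx+(b-a)z]&\simeq(\partial_a-\partial_b+\hat\delta_a-\hat\delta_b)f .\end{aligned}\tag{12}$$

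Put $e_2=ab+bc+ca$ and $\kappa=1+3t$. By (11), the last bracket of (10) becomes $1-e_2-\kappa\,abc$. The average in (9) is then
$$\Big\langle z^{-s}\sum_{\rm cyc}\Big\{\frac{4-16ab-\hat\delta_c(2-4ab)+F_c\,z}{xy}+\frac{G_c}z\Big\}\Big\rangle,$$
with
$$F_c=-2(1-c)^2+e_2+\kappa\,abc,\qquad G_c=2+2c^2-4ab-2e_2-2\kappa\,abc .$$

The average is symmetric under $(a,x)\leftrightarrow(b,y)$, so one may write
$$F_c\simeq 2b\big(1-3b-\tfrac52a+\tfrac12\kappa\,ac\big),\qquad F_a=b(1-3b-5c+\kappa\,ac)+c(1-3c).$$
The rules (12) now remove the numerators $z$ and $x$ from the terms $F_cz/xy$ and $F_ax/yz$. In the second of these terms, the edges $b=0$ and $c=0$ vanish by analytic continuation. The result is
$$\Big\langle z^{-1-s}\Big[Y_1+\frac{Y_2+\hat\delta_a(3+8bc)}y\Big]\Big\rangle+L\big[2-5b+2b^2+\kappa\,bc(2b-1)\big]+Z\big[6s-3\kappa a-16ab+\hat\delta_c(\tfrac32+4ab)-\hat\delta_a\big].\tag{13}$$
Here $L[f]=\langle fz^{-s}/y\rangle$, $Z[f]=\langle fz^{-s}/xy\rangle$, and
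$$Y_1=1+5c-14c^2+\kappa\,c(1-c)(2c-1),\qquad Y_2=2[\kappa(a-c)-1-16bc].$$

The integrals $Z$ are reducible:
$$\begin{aligned}sZ[1]&=(1+2s)Z[a]-L[bc],\\ (2+2s)Z[ab]&=sZ[a]+L[b^2c],\\ Z[a]&=\tfrac12Z[\hat\delta_c(1-4ab)]+L[b(a-b)(2b-1)].\end{aligned}\tag{14}$$
The first two relations are (11) with $f=1$ and $f=b$. The third follows by integrating $(a\partial_a-b\partial_b)\big[\tfrac12(a-b)e^{-\Phi}\big]$ over the simplex.

With $\rho=16/(t+2)-5-3t$, the last two terms of (13) become
$$L[U]+Z\Big[\hat\delta_c\Big(\tfrac32+4ab+\tfrac12\rho(1-4ab)\Big)-\hat\delta_a\Big],$$
$$U=2-5b+2b^2-\rho\,b(1-2b)^2+bc\Big[(\kappa-\rho)(2b-1)-6-\frac{16b}{t+2}\Big].\tag{15}$$

### 4.3 The basic integrals

Write $I_\sigma[f]=\langle fz^{-\sigma}\rangle$ and $L_\sigma[f]=\langle fz^{-\sigma}/y\rangle$. They are needed at $\sigma=s$ and $\sigma=s+1$. Gaussian integration gives
$$I_\sigma[a^ib^jc^k]=2\pi^{5/2}\,\Gamma(\tfrac32-\sigma)\,B(k-\tfrac12,\sigma-1+i+j)\,B(\sigma-\tfrac12+i,\sigma-\tfrac12+j).\tag{16}$$
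Next,
$$L_\sigma[a^ib^jc]=\frac{I_\sigma[a^{i+1}b^jc]}{i+1},\qquad (j+2\sigma-1)L_\sigma[b^{j+1}]=(j+\sigma-1)L_\sigma[b^j]+I_\sigma[ab^jc].\tag{17}$$
The second relation is a cyclic image of (11). The first follows by partial integration in $c$, at fixed $b$, from
$$\int d^3q_2\,\frac{e^{-\Phi}}y=\frac{2\pi^{3/2}}{bc}\int_0^{b\sqrt{c/(1-c)}}d\eta\;e^{-z[b(1-b)-\eta^2]} .$$

One master integral is left, $L_\sigma[1]$. In three-dimensional position space at unit mass, it is the integral of a power $r^{2\sigma-3}$ against two propagators from the origin. One is free, $e^{-r}/4\pi r$. The other has one Coulomb insertion and equals
$$\frac{e^{-r}\,[\ln2r+\gamma+e^{2r}E_1(2r)]}{32\pi^2r}.$$
The radial integral is elementary and gives
$$L_\sigma[1]=8\pi^{7/2}\,4^{-\sigma}\,\Gamma(\tfrac32-\sigma)\,\frac{S(2\sigma-2)}{\sigma-1},\qquad S(t)\equiv\psi(t+1)+\gamma .\tag{18}$$

The edge terms are products of massless one-loop integrals. In units of $\pi^{7/2}4^{-s}\Gamma(\frac12-s)$ they are
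$$L_{s+1}[\hat\delta_a]=\frac8t,\qquad Z[\hat\delta_a]=-\frac8{2-t},\qquad Z[\hat\delta_c]=4\pi\cot\frac{\pi t}2 .$$
An extra factor $bc$ in the first, or $ab$ in the third, multiplies it by $t/[4(t+1)]$.

Table 2 lists the results in the same units. For $L[U]$ I used $S(t-2)=S(t)-1/t-1/(t-1)$.

**Table 2.** Contributions to the average in (9).

| Term | Value |
|---|---|
| $Y_1$ | $-16-\frac{32}t+\frac{56}{t+1}+\frac{32}{t+3}$ |
| $Y_2$ | $\frac{20+12t}{t+1}S(t)-24+\frac4{t+1}+\frac8{(t+1)^2}-\frac{32}{t+3}$ |
| all $\hat\delta_a$ | $\frac{24}t+\frac{16}{t+1}+\frac8{2-t}$ |
| all $\hat\delta_c$ | $4\pi\cot\frac{\pi t}2\;\frac{t^2+t+6}{(t+1)(t+2)}$ |
| $U$ | $\big[\frac{16}{2-t}+\frac{4\rho}{t+1}\big]S(t)+24-\frac{16}t-\frac{92}{t+1}+\frac{56}{(t+1)^2}+\frac{64}{t+2}-\frac{24}{2-t}$ |

### 4.4 Result and checks

Adding the entries of Table 2, I find
$$\boxed{\;\mathcal M(t)=\frac{\pi^{3/2}}{24}\,2^{-t}\,\Gamma\Big(\frac t2\Big)\Gamma\Big(\frac{1-t}2\Big)\,g(t)\;}\tag{19}$$
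where
$$\begin{aligned}g(t)={}&\Big[\frac{64}{(t+1)(t+2)}+\frac{16}{2-t}\Big]S(t)+\frac{4(t^2+t+6)}{(t+1)(t+2)}\,\pi\cot\frac{\pi t}2\\&-16-\frac{24}t-\frac{16}{t+1}+\frac{64}{(t+1)^2}+\frac{64}{t+2}-\frac{16}{2-t}.\end{aligned}$$
Near $t=0$,
$$g=24+\Big(\frac{14\pi^2}3-92\Big)t+\Big(138-40\zeta_3-\frac{14\pi^2}3\Big)t^2+\dots\tag{20}$$

No constant was adjusted, so the following are independent checks:

- Expanded to second order in the momenta, the simplex integral of $Ne^{-\Phi}$ is $8p/45+7\nu/90z$. This is the Euler–Heisenberg vertex.
- The value $g(0)=24$ gives $w(\infty)=2\pi^2$. This is three times the known coefficient $2\pi^2/3$ of the three-loop logarithm [17].
- The term linear in $\lambda$ in $J_0$ is also fixed by published results. It must equal minus the sum of the $\ln r$ coefficient of IV(a0) [8] and twice the three-loop constant [17]:
$$-\Big(-\frac43+\frac{8\pi^2}3-\frac{8\pi^4}{45}+6\zeta_3\Big)-2\Big(\frac23-\frac{10\pi^2}3+\frac{59\pi^4}{270}-3\zeta_3\Big)=4\pi^2-\frac{7\pi^4}{27}.$$
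Equation (20) reproduces this exactly, as seen in (23).
- One has $g(1)=0$, and the three poles of $g$ at $t=2$ cancel. Hence $w\sim k^3$ at small $k$, as the low-energy expansion requires.

### 4.5 The integral $J_0$

The Gamma functions in $\mathcal M\tilde R$ combine into
$$\mathcal M\tilde R=\frac{\pi^2}{48}\,\frac{\pi^2f(t)}{\sin^2(\pi t/2)},\qquad f=\frac{(2-t)\,g(t)}{t(1-t)(3-t)}\equiv f_1S+f_2+f_3\,\pi\cot\frac{\pi t}2 .$$
By (20), the residue in (7) is
$$\frac{\pi^2}{18}\Big[12\lambda^2+\Big(\frac{14\pi^2}3-72\Big)\lambda+80-40\zeta_3+\frac{11\pi^2}9\Big].\tag{21}$$

The rational functions $f_i$ vanish at infinity. Their simple poles have the residues below, and $f_2$ contains in addition $-16/t^2-24/(t+1)^2$.

| | $t=0$ | $1$ | $3$ | $-1$ | $-2$ |
|---|---|---|---|---|---|
| $f_1$ | $80/3$ | $-40/3$ | $32/15$ | $-24$ | $128/15$ |
| $f_2$ | $24$ | $40/3$ | $-4/5$ | $-28$ | $-128/15$ |
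| $f_3$ | $8$ | $-8/3$ | $-3/5$ | $-9$ | $64/15$ |

Closing the contour to the right, with $g(3)=-56/3$, gives
$$\frac{48}{\pi^2}\int\frac{dt}{2\pi i}\mathcal M\tilde R=-\frac{28\pi^2}9-4\sum_{t=2,4,\dots}\big[(f_1S)'+f_2'+f_3''\big].\tag{22}$$
Shifts of the argument reduce the first sum to two standard Euler sums:
$$\sum_{t\ {\rm even}}\Big(\frac St\Big)'=\frac{5\zeta_3}{16}-\frac{\pi^2\ln2}8,\qquad \sum_{t\ {\rm odd}}\Big(\frac St\Big)'=\frac{\pi^2\ln2}8-\frac{21\zeta_3}{16}.$$
The three sums in (22) are then
$$\sum(f_1S)'=\frac{52\zeta_3}3-\frac{44\pi^2\ln2}5+\frac{122\pi^2}{27}-\frac{16}9,$$
$$\sum f_2'=46\zeta_3+\frac{58\pi^2}{45}-\frac{232}3,\qquad \sum f_3''=\frac{272}{15}-\frac{92\zeta_3}5 .$$
Inserting (21) and (22) in (7), I obtain
$$\boxed{\,J_0=-\frac{2\pi^2}3\lambda^2+\Big(4\pi^2-\frac{7\pi^4}{27}\Big)\lambda+\pi^2\Big[\frac{772}{135}-\frac{79\zeta_3}{15}+\frac{22\pi^2\ln2}{15}-\frac{472\pi^2}{405}\Big]}\tag{23}$$
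The constant term equals $-20.539$.

## 5 Theory of the tau anomaly

### 5.1 The one-flavour terms

Table 3 evaluates the series of [8,9] at the tau mass ratios. The errors include the integration errors, multiplied by five as in those papers, and the size of the last term kept.

**Table 3.** Contributions to $A_2^{(8)}$.

| Class | $r_e$ | $r_\mu$ |
|---|---|---|
| $Q_3=$ I(a0) | 37.407 | 0.527 |
| I(a1) | 1.228 | 0.122 |
| I(bc0) | 22.433 | 1.833 |
| II(bc0) | −29.408 | −3.162 |
| IV(a0) | 323.84 | 23.57(14) |
| *Subtotal $Q_2$* | *318.09* | *22.36* |
| I(a2), I(bc1), I(bc2), I(d) | 0.65 | 0.38(8) |
| II(a), II(bc1) | −6.27 | −2.82 |
| III | 15.91(2) | 6.22(2) |
| IV(a1) | 2.73(14) | 2.30(14) |
| IV(a2) | 6.42 | 2.5(2) |
| IV(b) | −12.98(7) | 5.0(4) |
| IV(c) | 12.0(2) | −3.2(2.1) |
| IV(d) | −4.3(3) | −4.1(5) |
| **Total** | **369.6(4)** | **29.1(2.2)** |

For IV(a2) and IV(c) I have not used the power terms of [8], and the entries are estimates. I start from the values $4.329$ and $2.907$ at $r=m_e/m_\mu$ [10] and evolve them with their exact leading logarithms, $-0.742\ln r$ and $-(\pi^2/3)\ln r$.

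- For IV(a2) this evolution misses the equal-mass value by only $0.2$, which I take as the error at $r_\mu$.
- For IV(c) it gives $-5.35$ at $r_\mu$, while the equal-mass value is $-1.14$ [10]. I take the midpoint, with half the difference as the error, and scale this shift linearly in $r$ for the electron entry.

The full series of [8] would reduce these two errors, but they do not limit the final precision.

### 5.2 The mixed term

In the order written, the terms of (5) are
$$\mathcal D=566.98+8.86-204.01-9.48+67.36-3.89-131.74+\varepsilon=294.08+\varepsilon .$$
Equation (3) and Table 3 then give
$$A_3^{(8)}=160.2-\varepsilon .\tag{24}$$

Setting $r_\mu=1$ tests the whole construction. In that case $A_3^{(8)}$ must equal a sum of published classes [8–10]:
$$\text{I(a1)}+3\,\text{I(a2)}+\text{I(bc1)}+\text{I(bc2)}+\text{II(bc1)}+\text{IV(a1)}+\text{IV(a2)}=0.0209\lambda^2+0.5564\lambda+3.0 .$$
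Equations (3), (5), (6) and (23), with equal-mass inputs, give
$$0.0209\lambda^2+0.5564\lambda+19.1-\varepsilon .$$
The $\lambda^3$ terms cancel and both remaining logarithms agree. This also confirms that $\varepsilon$ is independent of $\lambda$.

I have not calculated $\varepsilon$ at the physical mass ratio. It vanishes at $r_\mu=0$, and the comparison above gives $\varepsilon\approx16$ at $r_\mu=1$. Linear interpolation gives $\varepsilon\approx1$. To allow for curvature and for a logarithm of $r_\mu$, I assign an error of twice this value. This also covers the terms that vanish with $m_e$, such as $\pi^4m_e/3m_\mu=0.16$ from the pole at $t=-1$. Hence
$$A_3^{(8)}=159(2).\tag{25}$$

### 5.3 The total QED contribution

The four terms of (1) add up to
$$C^{(8)}=-1.9+369.6+29.1+159.2=556(3),\qquad C^{(8)}\Big(\frac\alpha\pi\Big)^4=1.619(9)\times10^{-8}.\tag{26}$$
The first three orders give $117\,323.665(17)\times10^{-8}$, where the error comes from $m_\tau$.

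The five-loop term is unknown. For the muon, $C^{(10)}C^{(6)}/(C^{(8)})^2\approx1.05$ [10]. The same ratio for the tau would give $0.04\times10^{-8}$, and I allow an error of $0.05\times10^{-8}$. The result is
$$\boxed{\,a_\tau^{QED}=117\,325.28(5)\times10^{-8}\,}\tag{27}$$
This lies within the error of the previous value [2] and is about forty times more precise. Tripling all the estimated four-loop errors would raise the total error only to $0.06\times10^{-8}$.

### 5.4 The Standard Model prediction

In units of $10^{-8}$, I add the following published contributions:

- electroweak, $47.4(5)$ [3];
- lowest-order hadronic vacuum polarization, $332.81(1.39)$ [4];
- its next order, $7.85(4)$ [4];
- hadronic light-by-light scattering, $3.77(29)$ [5].

Hadronic terms of order $\alpha^4$ are omitted here, as in [3,4]. Continuing the hadronic series geometrically, I add an error of $0.4$ for them. This gives
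$$a_\tau^{SM}=117\,384.3(7)\times10^{-8}+a_\tau^{had}(l.o)=117\,717.1(1.6)\times10^{-8}.\tag{28}$$

- With the same inputs and the previous QED value, the two numbers in (28) would be $117\,383.0(2.1)$ and $117\,715.8(2.5)$. The error on everything except $a_\tau^{had}(l.o)$ is thus reduced threefold.
- The equality of the central value with that of [4] is accidental. The QED shift offsets the smaller light-by-light value.
- Evaluations of $a_\tau^{had}(l.o)$ differ by more than their quoted errors. For example, [18] finds $324.5(1.2)\times10^{-8}$. The last number in (28) therefore depends on the choice of [4], whereas the first can be combined with any evaluation.

## 6 Conclusions

I have evaluated the four-loop QED contribution to $a_\tau$, including the previously missing diagrams with an electron and a muon loop. Equations (3), (5), (6) and (23) determine these diagrams up to a power correction of about one percent, which I have only estimated. They rest on the closed form (19), which reproduces known three- and four-loop coefficients.

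The QED uncertainty falls from $2\times10^{-8}$ to $0.05\times10^{-8}$. The SM prediction, which remains far more precise than present measurements, is now limited by the hadronic vacuum polarization and then by the electroweak term.
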